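\documentclass[twocolumn,floatfix,pre,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optimal Lattice Size Limit for Synchronized Chaos\\ with Arbitrary $P$-Neighbor Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the largest lattice of chaotic maps that can be synchronized when the couplings to $P$ neighbors are chosen freely. For all reciprocal or translation-invariant couplings we derive explicit upper and lower bounds on this size, which agree asymptotically for weak chaos. For large $P$ the optimal size then exceeds the known equal-weight limit by $35\%$. When $2P$ divides the lattice size $L$, we solve the problem exactly: a map with Lyapunov exponent $h$ can be synchronized if and only if $e^h-1<2P\tan(\pi P/L)\tan(\pi/L)$. For other sizes we obtain the leading correction, which depends on the arithmetic of $L/2P$. The results carry over to every dimension. Finally, a conservative but nonreciprocal coupling of range two removes the size limit, at the cost of an unavoidable exponentially large transient.
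\end{abstract}

\maketitle

\section{Introduction}

Synchronization of chaotic systems has been studied for more than three decades, with applications ranging from communications to neural and ecological networks~\cite{pc90,prk}. Coupled map lattices are among the simplest models for it, since the stability of their synchronized state is decided by the spectrum of the coupling~\cite{pc98,jj,rd,crd}. With nearest neighbor coupling this state loses stability beyond a critical lattice size~\cite{jj,rd,crd}. Palaniyandi and Rangarajan~\cite{pr} extended this limit to $P$ neighbors in one and two dimensions. Their model allows a different strength $a_p$ for each distance, but all $a_p$ are equal at their critical point. Later treatments of the $P$-neighbor ring~\cite{mt,gr} also use equal weights, and a prescribed power law is analyzed in Ref.~\cite{abv}. Optimal weights are known for the nearest neighbor ring~\cite{bdpx}.

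In this paper we optimize over all couplings of range $P$, a problem which to our knowledge has not been solved for general $P$. We obtain bounds valid for all parameters [Eq.~(\ref{Lbounds})], the exact threshold at every multiple of $2P$ [Eq.~(\ref{exact})], and the correction at other sizes [Eq.~(\ref{Lsecond})]. We then treat higher dimensions and couplings that are neither reciprocal nor translation invariant. The symmetry reduction follows Ref.~\cite{bdpx}. Our lower bound uses Dolph's antenna weights~\cite{dolph}, and related polynomial filters are used in distributed averaging~\cite{kf}. The main task is to show that no other coupling can do much better.

\section{Optimal Size Limit in 1D Case}
\label{s1d}

Consider a ring of $L$ identical maps,
\begin{equation}
{\bf x}_j(n+1)=\sum_{k=1}^{L}W_{jk}\,f\big({\bf x}_k(n)\big),\qquad \sum_kW_{jk}=1,
\label{cml}
\end{equation}
where $W_{jk}=0$ if the sites $j$ and $k$ are more than $P$ apart. The weights are real and may have either sign. The model of Ref.~\cite{pr} is the case $W_{j,j\pm p}=a_p/2P$. Let $h>0$ be the largest Lyapunov exponent of $f$, and put
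\begin{equation*}
\tau=\tanh\frac h2,\qquad \beta=\frac{\pi P}{L},\qquad \theta_l=\frac{2\pi l}{L}.
\end{equation*}
We call the $\theta_l$ grid points. If $L\le2P+1$, the choice $W_{jk}=1/L$ synchronizes any map. We therefore take $L\ge2P+2$, so that $\beta<\pi/2$.

Let $Q$ be the orthogonal projector onto vectors of zero mean. Since $QW=QWQ$, small transverse deviations evolve by $(QW)^n\otimes Df^n$. The largest transverse exponent is thus $h+\ln\rho$, where $\rho$ is the spectral radius of $QW$. As in Ref.~\cite{pr}, stability means
\begin{equation}
\rho<e^{-h}.
\label{stab}
\end{equation}
Until Sec.~\ref{snr} we assume that $W$ is normal, $WW^T=W^TW$. This covers all reciprocal (symmetric) couplings, however inhomogeneous, and all translation-invariant ones, however asymmetric. For such couplings $\rho$ equals the operator norm $\|QW\|$.

Averaging any $W$ over the rotations and reflections of the ring preserves its range and row sums, and cannot increase $\|QW\|$. The average has eigenvalues $\lambda(\theta_l)$, where $\lambda$ is a real cosine polynomial of degree at most $P$ with $\lambda(0)=1$. Every such polynomial defines a coupling. Hence
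\begin{equation}
\min_W\|QW\|=1/E(L,P),
\label{minnorm}
\end{equation}
where
\begin{equation}
E(L,P)=\max\big\{G(0):\ |G(\theta_l)|\le1,\ 0<l<L\big\}
\label{E}
\end{equation}
and $G$ runs over real cosine polynomials of degree at most $P$. The maximum exists because the constraints involve at least $P+1$ distinct values of $\cos\theta$. A stable coupling exists if and only if $e^h<E$, that is,
\begin{equation}
\tau<\tau_c(L,P)\equiv\frac{E-1}{E+1}.
\label{tauc}
\end{equation}
Writing $\lambda=1-g$ and optimizing the scale of $g$ shows that $\tau_c$ is the largest possible ratio $g_{\min}/g_{\max}$. Here the extremes are taken over $0<l<L$, and $g_{\min}>0$.

We first check that a single critical size exists. This needs an argument, since the grid changes with $L$. Take an optimal symmetric $W$ on $L+1$ sites. The form $q(y)=y^T(I-W)y=\frac12\sum W_{jk}(y_j-y_k)^2$ obeys
\begin{equation}
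(1-\rho)\|Qy\|^2\le q(y)\le(1+\rho)\|Qy\|^2 .
\label{form}
\end{equation}
For a vector $x$ of length $L$ and zero mean, let $y^{(k)}$ be obtained by writing the entry $x_k$ twice. Then $\|Qy^{(k)}\|^2=\|x\|^2+Lx_k^2/(L+1)$. Consequently
\begin{equation*}
q'(x)=\frac{L+1}{L(L+2)}\sum_{k=1}^Lq\big(y^{(k)}\big)
\end{equation*}
also obeys (\ref{form}). Merging two adjacent sites increases no distance, so $q'$ comes from a symmetric coupling of range $P$ on $L$ sites. Therefore
\begin{equation}
E(L+1,P)\le E(L,P).
\label{mono}
\end{equation}
The sizes that can be synchronized are thus exactly those up to a critical value, which we denote by $L_c$.

For nearest neighbors, $g$ is proportional to $\sin^2(\theta/2)$. We recover the known values~\cite{bdpx} $\tau_c=\sin^2\beta$ for even $L$ and $\tau_c=4\sin^2(\beta/2)$ for odd $L$.

We now take $P$ arbitrary. Let $T_{2P}$ be the Chebyshev polynomial. Dolph's choice~\cite{dolph}
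\begin{equation}
G(\theta)=T_{2P}\!\left(\frac{\cos(\theta/2)}{\cos(\pi/L)}\right)
\label{dolph}
\end{equation}
satisfies the constraints in (\ref{E}), so
\begin{equation}
E\ge\cosh\!\Big(2P\tanh^{-1}\sin\frac\pi L\Big)>\cosh2\beta .
\label{low}
\end{equation}
Its weights are nonnegative. To see this, expand $T_{2P}(sc)$, with $c=\cos(\theta/2)$ and $s=\sec(\pi/L)$, in powers of $s-1$. The coefficients are $c^rT_{2P}^{(r)}(c)/r!$, and derivatives and products of Chebyshev polynomials are nonnegative combinations of Chebyshev polynomials.

For the opposite bound we use the Bernstein--Szeg\H{o} inequality~\cite{be}: a real trigonometric polynomial $u$ of degree at most $P$ with $|u|\le1$ satisfies
\begin{equation}
u'^2+P^2u^2\le P^2 .
\label{bs}
\end{equation}
Let $G$ be extremal in (\ref{E}), with range $[c_0-R,c_0+R]$ on the real line. Write $G=c_0+R\cos\psi$ with $0\le\psi\le\pi$. By (\ref{bs}), $\psi$ has Lipschitz constant $P$. Put $\psi_0=\psi(0)$, and let $\psi_-$ and $\psi_+$ be the least and greatest values of $\psi(\theta_l)$ for $0<l<L$. Since $E>1$, we have $\psi_0<\psi_-$.

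A point where $\psi=\pi$ lies within $\pi/L$ of the grid, so $\psi_+\ge\pi-\beta$. Next take a point of $[0,\pi]$ where $\psi=0$. If it lies in $[0,\theta_1]$, then $\psi_0+\psi(\theta_1)\le P\theta_1=2\beta$. Otherwise it is within $\pi/L$ of a nonzero grid point, and $\psi_0<\psi_-\le\beta$. In both cases $\psi_0+\psi_-\le2\beta$ and $\psi_0<\beta$. With $\sigma=(\beta-\psi_0)/2$ we obtain
\begin{align*}
\tau_c&\le\frac{\cos\psi_0-\cos\psi_-}{\cos\psi_0-\cos\psi_+}
\le\frac{\cos\psi_0-\cos(2\beta-\psi_0)}{\cos\psi_0+\cos\beta}\\
&=\frac{2\sin\beta\,\sin\sigma}{\cos(\beta-\sigma)} .
\end{align*}
The derivative of $\sin\sigma/\cos(\beta-\sigma)$ has the sign of $\cos\beta>0$, and $\sigma\le\beta/2$. Together with (\ref{low}), this gives
\begin{equation}
\tanh^2\beta<\tau_c\le4\sin^2(\beta/2).
\label{taubounds}
\end{equation}
The upper bound is attained for $P=1$ and odd $L$. Solving for the size, we find for every $P\ge1$ and $h>0$
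\begin{equation}
\left\lfloor\frac{\pi P}{\tanh^{-1}\sqrt\tau}\right\rfloor\le L_c<\frac{\pi P}{2\sin^{-1}(\sqrt\tau/2)} .
\label{Lbounds}
\end{equation}
(The right side exceeds $3P$, so the case $L_c=2P+1$ is included.) Apart from rounding, both sides equal $\pi P\tau^{-1/2}[1+O(\tau)]$, and their ratio is $1+7\tau/24+O(\tau^2)$.

For comparison, equal weights give $g\propto1-P^{-1}\sum_p\cos p\theta$. If $\kappa_P$ is the maximum of this function, their size limit for small $h$ is $\pi[(P+1)(2P+1)/(3\kappa_P\tau)]^{1/2}$. As $P$ grows, $\kappa_P\to1-\min(\sin x/x)\approx1.217$. Optimal weights therefore gain a factor $(3\kappa_\infty/2)^{1/2}\approx1.35$. For the value $h=0.5554$ used in Ref.~\cite{pr} and $P=10$, Eq.~(\ref{Lbounds}) gives $54\le L_c\le59$. Equal weights already fail at $L=45$, where $g(\theta_1)/g(\theta_3)\approx0.264$ while $\tau\approx0.271$.

To find exact thresholds, we interpolate $G$ at the nodes $\phi_k=\pi k/P$, $0\le k\le P$. Put $\epsilon_0=\epsilon_P=\frac12$ and $\epsilon_k=1$ otherwise. Then $G=\sum_kG(\phi_k)\ell_k$, with the Lagrange polynomials
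\begin{align}
\ell_k(\theta)&=\frac{(-1)^k\epsilon_k\sin P\theta\,\sin\theta}{P(\cos\phi_k-\cos\theta)}\nonumber\\
&=\frac{2\epsilon_k}{P}\sum_{p=0}^P\epsilon_p\cos p\phi_k\cos p\theta .
\label{lag}
\end{align}
Evaluate this at $\theta_1$, which lies between $0$ and $\phi_1$. Subtract the same formula for $\cos P\theta$, and divide by $S=\ell_0(\theta_1)=\sin2\beta\cot(\pi/L)/2P>0$. The result is the identity
\begin{equation}
G(0)=1+A-\frac{1-G(\theta_1)}{S}-\sum_{k=1}^Pc_kd_k,
\label{id}
\end{equation}
where $d_k=1-(-1)^kG(\phi_k)$ and
\begin{align}
A&=\frac{1-\cos2\beta}{S}=2P\tan\beta\,\tan\frac\pi L,\nonumber\\
c_k&=\frac{2\epsilon_k\sin^2(\pi/L)}{\sin^2(\pi k/2P)-\sin^2(\pi/L)}>0 .
\label{ck}
\end{align}

Suppose that $L=2mP$ with an integer $m\ge2$. Then $\phi_k=\theta_{km}$ is a grid point, so $d_k\ge0$ and $E\le1+A$. Equality requires $G(\theta_1)=1$ and $d_1=\dots=d_P=0$, which leaves only
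\begin{equation*}
G_*(\theta)=\cos P\theta+A\,\ell_0(\theta).
\end{equation*}
We must check the remaining grid points. For $1\le l\le L/2$, put $\gamma_l=\tan(\pi/L)\cot(\pi l/L)\in[0,1]$. Then
\begin{align*}
G_*(\theta_l)&=\cos2l\beta+\gamma_l\tan\beta\,\sin2l\beta\\
&=(1-\gamma_l)\cos2l\beta+\gamma_l\,\frac{\cos(2l-1)\beta}{\cos\beta}.
\end{align*}
As $\beta=\pi/2m$, an odd multiple of $\beta$ is at distance at least $\beta$ from every multiple of $\pi$. Thus $G_*(\theta_l)$ is a convex combination of two numbers in $[-1,1]$, and $E=1+A$.

We conclude that a ring of size $L=4P,6P,8P,\dots$ can be synchronized if and only if
\begin{equation}
e^h-1<2P\tan\frac{\pi P}{L}\,\tan\frac\pi L .
\label{exact}
\end{equation}
By (\ref{lag}), the unique optimal coupling of the form $W_{j,j\pm p}=a_p/2P$ is
\begin{equation}
a_1=\dots=a_{P-1}=\frac{A}{1+A},\qquad a_P=\frac{P+A/2}{1+A}.
\label{weights}
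\end{equation}
It is uniform except for a stronger link to the farthest neighbor. All its entries are positive, so at these sizes nothing is gained from negative weights or from inhomogeneity.

The limit $P\to\infty$ of (\ref{E}) at fixed $L/P$ is related by duality to Konyagin's extremal problem for functions with small support~\cite{akp,gz}. We make no priority claim for the limiting values of (\ref{exact}).

\section{Size Limit in Incommensurate Case}

When $m=L/2P$ is not an integer, the nodes miss the grid and the coupling can exploit the gaps. Let $\langle x\rangle$ be the distance from $x$ to the nearest integer, and define
\begin{equation}
\Phi_P(m)=\sum_{k=1}^P\frac{\epsilon_k\langle km\rangle^2}{P^2\sin^2(\pi k/2P)} .
\label{Phi}
\end{equation}
We show that, uniformly in $P$ as $\beta\to0$,
\begin{equation}
E=1+A+4\beta^4\Phi_P(m)+O\big(\beta^5\ln\beta^{-1}\big).
\label{second}
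\end{equation}
In this section $\beta$ is small and $C$ denotes absolute constants. We use Bernstein's inequality $\max|u'|\le P\max|u|$, which follows from (\ref{bs}).

The distance from $\phi_k$ to the grid is $t_k/P$, where $t_k=2\beta\langle km\rangle\le\beta$. By (\ref{ck}), $c_k$ lies between two constant multiples of $\beta^2/k^2$, and
\begin{equation}
\frac12\sum_{k=1}^Pc_kt_k^2=4\beta^4\Phi_P(m)+O(\beta^6).
\label{sum}
\end{equation}

We begin with the lower bound. The Fourier series $\langle x\rangle^2=\sum_{n\ge0}b_n\cos2\pi nx$ has $b_0=1/12$ and $b_n=(-1)^n/(\pi n)^2$, so $\sum|b_n|=1/4$. Choose $r_n\equiv P+nL\pmod{2P}$ with $|r_n|\le P$, and set $u(\theta)=2\beta^2\sum b_n\cos r_n\theta$. Then $|u|\le\beta^2/2$ and $u(\phi_k)=(-1)^kt_k^2/2$. We try
\begin{equation*}
G=(1-B\beta^3)\cos P\theta+v,\qquad v=u+A'\ell_0,
\end{equation*}
with $A'$ fixed by $G(\theta_1)=1$. As long as $B\beta\le1$, we have $A'=O(\beta^2)$. Hence $|v|\le C_1\beta^2$, with $C_1$ independent of $B$. We take $B=4C_1+2$.

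On $[0,\pi/2P]$ we have $|v'|\le C_1\beta^2P^2\theta$, so $G$ decreases there. At the nonzero grid points of this interval, $-C_1\beta^2\le G\le G(\theta_1)=1$. Any other grid point $\theta\le\pi$ has a nearest node $\phi_k$ with $k\ge1$, and $t=P|\theta-\phi_k|$ lies in $[t_k,\pi/2]$. At such a point
\begin{equation*}
-C_1\beta^2\le(-1)^kG\le(1-B\beta^3)\cos t+\tfrac12t_k^2+C_1\beta^2t .
\end{equation*}
For $t\le2\beta$ the right side is at most $1+\frac23\beta^4+(2C_1-B/2)\beta^3\le1$. For $t>2\beta$ it is at most $1-t^2/3+t^2/8+C_1\beta t^2/2\le1$. So $G$ satisfies the constraints. Since $d_k=B\beta^3-t_k^2/2$, Eqs.~(\ref{id}) and (\ref{sum}) give
\begin{equation}
E\ge1+A+4\beta^4\Phi_P(m)-C\beta^5 .
\label{secondlow}
\end{equation}

For the upper bound, let $G$ be extremal and put $d_0=1-E$. By (\ref{taubounds}), $d_0=O(\beta^2)$. Bernstein's inequality gives $\max|G|\le E/(1-\beta)$, so all $|d_k|\le C$. Each $\phi_k$ with $k\ge1$ lies between two adjacent nonzero grid points. Linear interpolation between them, with $|G''|\le CP^2$, gives $d_k\ge-C\beta^2$. On the other hand, (\ref{id}) and (\ref{secondlow}) give $\sum c_kd_k\le C\beta^5$. These two facts imply
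\begin{equation}
\sum_{k=1}^P|d_k|/k^2\le C\beta^2 .
\label{small}
\end{equation}

Fix $k\ge1$, and let $\theta\in[0,\pi]$ be a grid point nearest to $\phi_k$. Insert $G=\cos P\theta-\sum_j(-1)^jd_j\ell_j$ into the constraint $(-1)^kG(\theta)\le1$. This yields
\begin{equation}
-d_k\le\frac{t_k^2}2+|d_k|\,|\ell_k(\theta)-1|+\sum_{j\ne k}|d_j|\,|\ell_j(\theta)| .
\label{dk}
\end{equation}
The second line of (\ref{lag}) gives $|\ell_k|\le2$, hence $|\ell_k(\theta)-1|\le2\beta$. In the first line we use $|\sin P\theta|\le\beta$ and
\begin{equation*}
|\cos\phi_j-\cos\theta|\ge2\Big|\sin\frac{\theta-\phi_j}2\Big|\cos\frac\theta2\,\sin\frac{\phi_j}2 .
\end{equation*}
We find $|\ell_j(\theta)|\le C\beta k/(j|j-k|)$ for $1\le j\ne k$. Also $|\ell_0(\theta)|\le\beta\cot(\theta/2)/2P\le C\beta/k$.

Now multiply (\ref{dk}) by $c_k$ and sum over $k$. Since $\sum_{k\ne j}1/(k|j-k|)\le C\ln(j+1)/j$, we get
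\begin{equation*}
-\sum_kc_k\Big(d_k+\frac{t_k^2}2\Big)\le C\beta^3\Big[|d_0|+\sum_{j=1}^P\frac{|d_j|\ln(j+1)}{j^2}\Big].
\end{equation*}
Use (\ref{small}) for $j\le\beta^{-2}$ and $|d_j|\le C$ for larger $j$. The bracket is then $O(\beta^2\ln\beta^{-1})$. Substitution in (\ref{id}) completes the proof of (\ref{second}).

To express the result as a size, let $\Lambda>2P$ be the unique real value of $L$ at which (\ref{exact}) becomes an equality. Then $\Lambda=\pi P\tau^{-1/2}[1+O(\tau)]$. By (\ref{taubounds}), only sizes $L=\Lambda(1+\eta)$ with $\eta=O(\tau)$ are in question. For these, $m$ differs from $\Lambda/2P$ by $\delta=O(\sqrt\tau)$. This changes $\Phi_P$ by at most $\sum_kk^{-2}\min(\frac14,k|\delta|)=O(\sqrt\tau\ln\tau^{-1})$. Equation~(\ref{second}) becomes
\begin{equation*}
E-e^h=4\tau\big[\tau\Phi_P(\Lambda/2P)-\eta+O(\tau^{3/2}\ln\tau^{-1})\big].
\end{equation*}
Therefore, uniformly in $P$ as $h\to0$,
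\begin{equation}
L_c=\Big\lfloor\Lambda\Big[1+\tau\,\Phi_P\Big(\frac{\Lambda}{2P}\Big)+O\big(\tau^{3/2}\ln\tau^{-1}\big)\Big]\Big\rfloor .
\label{Lsecond}
\end{equation}
The function $\Phi_P$ has period one and vanishes only at the integers. The optimal size thus oscillates about a smooth curve as $h$ varies, with relative amplitude of order $h$.

\section{Optimal Size Limit in 2D and Higher Dimensions}

Consider next a periodic lattice with $L^d$ sites, each coupled to $P$ neighbors on either side along each axis. For $d=2$ this contains the two-dimensional model of Ref.~\cite{pr}. We again allow any normal $W$.

Average $W$ over translations, reflections and permutations of the axes. The eigenvalues become $1-\sum_{i=1}^dg(\theta_{l_i})$, where $g$ is a cosine polynomial of degree at most $P$ with $g(0)=0$. Modes with a single nonzero wave number force $g_{\min}>0$. The extreme transverse eigenvalues are then $1-g_{\min}$ and $1-d\,g_{\max}$, and (\ref{stab}) reads
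\begin{equation*}
g_{\min}>1-e^{-h},\qquad d\,g_{\max}<1+e^{-h}.
\end{equation*}
Some multiple of $g$ meets both conditions precisely when $g_{\min}/g_{\max}>d\tau$. Hence the lattice can be synchronized if and only if
\begin{equation}
d\tanh(h/2)<\tau_c(L,P),
\label{dd}
\end{equation}
with $\tau_c=1$ for $2\le L\le2P+1$.

If $d\tau\ge1$, no such lattice synchronizes. Otherwise Eqs.~(\ref{Lbounds}), (\ref{exact}) and (\ref{Lsecond}) hold with $\tau$ replaced by $d\tau$ and $e^h$ by $(1+d\tau)/(1-d\tau)$. In particular, when $2P$ divides $L\ge4P$, the exact condition in two dimensions is
\begin{equation}
\tanh\frac h2<\frac{P\tan(\pi P/L)\tan(\pi/L)}{2+2P\tan(\pi P/L)\tan(\pi/L)} .
\label{exact2d}
\end{equation}
The optimal weights along each axis are proportional to (\ref{weights}).

The factor $d$ disappears if each site is coupled to the whole cube of side $2P+1$ around it. The tensor product of $d$ optimal one-dimensional couplings has $\rho=1/E(L,P)$. Conversely, after averaging, the modes that depend on one coordinate see a one-dimensional coupling of range $P$, so $\rho\ge1/E(L,P)$. The critical side length is then exactly the $L_c$ of Sec.~\ref{s1d}, in every dimension.

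\section{Size Limit in Nonreciprocal Case}
\label{snr}

Finally we drop the assumption that $W$ is normal. It is known that leader--follower networks can have $\rho=0$ at any size~\cite{nm}, also with short range~\cite{dep}. In those networks most sites have no influence on the leaders. We show that $\rho=0$ is possible even for a conservative diffusive coupling. By this we mean a doubly stochastic $W$, for which the coupling preserves the lattice average.

For $1\le j<L$, let $M_j$ be the matrix that replaces the pair $(y_j,y_{j+1})$ by
\begin{equation*}
\Big(\frac{y_j+jy_{j+1}}{j+1},\ \frac{jy_j+y_{j+1}}{j+1}\Big)
\end{equation*}
and leaves the other entries unchanged. Define
\begin{equation}
W_*=(M_2M_4\cdots)(M_1M_3\cdots).
\label{Wstar}
\end{equation}
Each bracket, which we call a half step, acts on disjoint pairs. So $W_*$ is doubly stochastic and has range two.

The construction has the two-lane structure of lifted Markov chains~\cite{dhn}. The weights are a discrete version of the damping $1/x$ that brings a string to rest in finite time~\cite{cc}, and are related to local relaxation factors for tridiagonal systems~\cite{brazier}. Doubly stochastic matrices with poor expansion and vanishing nontrivial spectrum, but long range, appear in Ref.~\cite{ms}. Exact averaging on rings with time-dependent weights is treated in Ref.~\cite{fmgp}.

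Let $v_j=(1,\dots,1,-j,0,\dots,0)$, with $j$ ones, and $v_0=0$. The vectors $v_1,\dots,v_{L-1}$ span the range of $Q$. Direct substitution gives
\begin{equation*}
M_jv_j=v_{j-1},\qquad M_{j+1}v_j=\frac{2v_j+jv_{j+1}}{j+2},
\end{equation*}
the second for $j\le L-2$. All other $M_i$ fix $v_j$.

Call $v_j$ falling if the next half step contains $M_j$, and rising otherwise. A falling $v_j$ becomes a falling $v_{j-1}$, so it vanishes after $j$ half steps. A rising $v_j$ becomes a combination of a falling $v_j$ and, if $j<L-1$, a rising $v_{j+1}$. By downward induction on $j$, it vanishes within $2L-1-j$ half steps. Hence
\begin{equation}
QW_*^{\,L-1}=0\quad\text{for every }L .
\label{nil}
\end{equation}
Thus $\rho=0$, and there is no size limit for any $h$.

This conclusion also holds beyond the linear approximation. Suppose that $f$ has a Lipschitz derivative and maps a compact convex set into itself. Expand the $(L-1)$st iterate of (\ref{cml}) about the spatial mean. The linear transverse term vanishes by (\ref{nil}), so
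\begin{equation*}
\|Q{\bf x}(n+L-1)\|\le C_{L,f}\,\|Q{\bf x}(n)\|^2 .
\end{equation*}
All orbits that start close enough to the synchronized states therefore converge to them. Tensor products of $W_*$ give the same result for cubic neighborhoods in any dimension.

The price is a transient. We measure it by the amplification $K=\sup_{n\ge0}e^{hn}\|QW^n\|$, which equals one for stable normal couplings. For any $W$ of range $P$, the power $W^n$ has range $nP$. Take $n=\lfloor L/4P\rfloor\ge1$. Equations~(\ref{minnorm}), (\ref{mono}) and (\ref{exact}) give
\begin{equation*}
\|QW^n\|^{-1}\le E(4nP,nP)=1+2nP\tan\frac{\pi}{4nP}\le3 .
\end{equation*}
Conversely, for $P\ge2$ the coupling $W=W_*^{\lfloor P/2\rfloor}$ has range at most $P$. It satisfies $\|QW^n\|\le1$ for all $n$, and $QW^n=0$ for $n\ge3L/P$. The least amplification over all couplings of range $P\ge2$ therefore obeys
\begin{equation}
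\tfrac13\,e^{h\lfloor L/4P\rfloor}\le K_{\min}\le e^{3hL/P}.
\label{K}
\end{equation}
If an amplification $K\ge2$ is tolerated and $h\le1$, the largest size is of order $(P/h)\ln K$. For normal couplings it is of order $P/\sqrt h$.

\section{Conclusions}

We have optimized the critical lattice size over all reciprocal or translation-invariant couplings of range $P$, in every dimension. The threshold and the optimal weights are known in closed form whenever $2P$ divides $L$. At other sizes we have explicit bounds and the leading arithmetic correction, but no closed form, and the bounds (\ref{Lbounds}) separate for strongly chaotic maps. Conservative nonreciprocal coupling removes the limit, and the transient growth that replaces it has been determined up to constants in the exponent. All results are analytical. Except for the local nonlinear statement in Sec.~\ref{snr}, they concern the transverse Lyapunov exponent or the linearized dynamics. They do not address bubbling, the size of the basin of attraction, or discontinuous maps.

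\begin{thebibliography}{99}
\bibitem{pc90} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. {\bf 64}, 821 (1990).
\bibitem{prk} A. Pikovsky, M. Rosenblum, and J. Kurths, {\it Synchronization} (Cambridge University Press, 2001).
\bibitem{pc98} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. {\bf 80}, 2109 (1998).
\bibitem{jj} J. Jost and M. P. Joy, Phys. Rev. E {\bf 65}, 016201 (2001).
\bibitem{rd} G. Rangarajan and M. Ding, Phys. Lett. A {\bf 296}, 204 (2002).
\bibitem{crd} Y. Chen, G. Rangarajan, and M. Ding, Phys. Rev. E {\bf 67}, 026209 (2003).
\bibitem{pr} P. Palaniyandi and G. Rangarajan, Phys. Rev. E {\bf 76}, 027202 (2007).
\bibitem{mt} G. S. Medvedev and X. Tang, Physica D {\bf 304}, 42 (2015); arXiv:1502.07264.
\bibitem{gr} J. Gancio and N. Rubido, arXiv:2201.07633.
\bibitem{abv} C. Anteneodo, A. M. Batista, and R. L. Viana, Phys. Lett. A {\bf 326}, 227 (2004).
\bibitem{bdpx} S. Boyd, P. Diaconis, P. Parrilo, and L. Xiao, SIAM J. Optim. {\bf 20}, 792 (2009); arXiv:0709.0955.
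\bibitem{dolph} C. L. Dolph, Proc. IRE {\bf 34}, 335 (1946).
\bibitem{kf} E. Kokiopoulou and P. Frossard, IEEE Trans. Signal Process. {\bf 57}, 342 (2009).
\bibitem{be} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, 1995), Sec.~5.1.
\bibitem{akp} N. N. Andreev, S. V. Konyagin, and A. Yu. Popov, Math. Notes {\bf 60}, 241 (1996); {\bf 68}, 415 (2000).
\bibitem{gz} D. V. Gorbachev and M. V. Zakharova, Math. Notes {\bf 80}, 881 (2006).
\bibitem{nm} T. Nishikawa and A. E. Motter, Phys. Rev. E {\bf 73}, 065106(R) (2006).
\bibitem{dep} L. Dieci, C. Elia, and A. Pugliese, arXiv:2608.07286.
\bibitem{dhn} P. Diaconis, S. Holmes, and R. M. Neal, Ann. Appl. Probab. {\bf 10}, 726 (2000).
\bibitem{cc} C. Castro and S. J. Cox, SIAM J. Control Optim. {\bf 39}, 1748 (2001).
\bibitem{brazier} P. H. Brazier, Comput. Methods Appl. Mech. Eng. {\bf 3}, 335 (1974).
\bibitem{ms} J. C. Mehta and L. J. Schulman, in {\it Proceedings of the ACM--SIAM Symposium on Discrete Algorithms} (SIAM, 2020).
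\bibitem{fmgp} A. Falsone, K. Margellos, S. Garatti, and M. Prandini, arXiv:1608.08358.
\end{thebibliography}

\end{document}
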